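# CASIMIR OPERATORS AND INVARIANT INTEGRALS ON CLASSICAL AND QUANTUM LIE SUPERGROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The invariant integrals on the basic classical Lie supergroups and on their quantizations are constructed from Casimir operators. In the undeformed case the integral is shown to be the Haar functional of the even subgroup multiplied by an explicit polynomial in the quadratic Casimir element. This proves the strong form of a conjecture of Scheunert and Zhang. In the quantum case a non-zero two-sided integral is obtained for every supergroup of type II, away from roots of unity.

## 1 Introduction

The subject of this paper is the invariant integral on a basic classical Lie supergroup and on its quantization. We shall construct it, in both cases, by means of Casimir operators.

Our starting point is the main theorem of Scheunert and Zhang [1, Theorem 2]. Let $\mathfrak g$ be a Lie superalgebra and $J=U(\mathfrak g)\mathfrak g_{\bar0}$. If $z+J$ is an invariant of $U(\mathfrak g)/J$, then the product of $z$ with the Haar functional of the even subgroup is a left integral. The theorem does not supply $z$. For $\mathfrak{osp}(3|2)$ they found $z=C(C-2)(C+6)$, where $C$ is the quadratic Casimir element. In Section 5 of Ref. [1] they conjectured that for basic classical $\mathfrak g$ the invariant is always given by Casimir elements, perhaps by $C$ alone. They also treated the quantum supergroups of type I, and left type II open.

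In the undeformed case, the existence of $z$ was established in Refs. [2, 3], and the algebraic supergroups possessing an integral were characterized in Ref. [4]. Duflo and Petracci [5] expressed the invariant through the Jacobian of an exponential map, Coulembier and Zhang [6] gave Berezin formulas for the orthosymplectic and unitary supergroups, and Sherman [7] computed the invariant for further algebras. In the quantum case integrals are known for type I [1, 8] and for $\mathrm{OSP}_q(1|2n)$ [9]. To our knowledge, both the conjecture and the remaining quantum cases have stayed open.

We settle both problems. Theorem 1 shows that for every basic classical Lie superalgebra one may take
$$z=C^{d}\prod_{c}(C-c)^{k_c+1},$$
where $d$ is the defect and the numbers $c\neq0$ and $k_c$ are read off from the root system. The exponent $d$ cannot be changed. Theorem 2 gives a non-zero left and right integral on every quantum supergroup of type II, including the exceptional ones, away from roots of unity. We also prove that this integral is not of the form proposed in Ref. [1], as was suspected there.

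Several tools are borrowed. The proof of Theorem 1 rests on Gorelik's ghost element [3]. The ratio of root products appearing in it is the modified superdimension known from Ref. [10], and the reduction along isotropic roots follows Refs. [11, 12]. Theorem 2 uses a quantum version of Kac's theorem that typical modules split off [13], together with the classical link between projective comodules and integrals [14]. We prove the splitting directly; it is closely related to the Harish-Chandra theorems of Refs. [15, 16].

The paper is arranged as follows. Section 2 constructs integrals from partial traces. Section 3 treats the classical supergroups and Section 4 the quantum supergroups. Section 5 comments on the results, and the Appendix describes the $\mathfrak g_{\bar0}$-invariants of $U(\mathfrak g)/J$.

Finally, we fix some conventions. The base field is $\mathbb C$, the degree of a homogeneous element $x$ is $[x]$, and the sign rule is in force. Modules are graded, homomorphisms may be even or odd, and modules differing by a parity shift count as isomorphic. We write $\operatorname{tr}$ for the ordinary trace and $\operatorname{str}$ for the supertrace.

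## 2 Integrals and partial traces

Let $\mathcal U$ be a Hopf superalgebra, $\mathcal A$ a sub-Hopf-superalgebra of its finite dual, and $\nu:\mathcal U\to\mathcal A^*$ the natural map. A left integral is a linear form $\int$ on $\mathcal A$ with $(\mathrm{id}\otimes\int)\Delta=1_{\mathcal A}\int$. It is unique up to a scalar, and it is also a right integral if $\mathcal A$ contains no non-trivial character of $\mathcal U$ [1, Theorem 1 and Lemma 2].

Let $\mathcal C$ be the category of finite-dimensional right $\mathcal A$-comodules, regarded as $\mathcal U$-modules, and denote coactions by $\omega$. Assume that $S^2$ is conjugation by an even group-like element $K\in\mathcal U$. For $Q\in\mathcal C$ we then have the canonical homomorphism $\mathrm{coev}:\mathbb C\to Q\otimes Q^*$ and the homomorphism
$$\mathrm{ev}:Q\otimes Q^*\to\mathbb C,\qquad u\otimes f\mapsto(-1)^{[u][f]}f(Ku).$$
Thus every homomorphism $\Phi:Q\to M\otimes Q$ has a partial trace
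$$\operatorname{ptr}\Phi=(\mathrm{id}_M\otimes\mathrm{ev})(\Phi\otimes\mathrm{id}_{Q^*})\,\mathrm{coev}(1),$$
which is an invariant element of $M$.

**Proposition 1.** *Let $Q\neq0$. Suppose that for each $M\in\mathcal C$ we are given an even linear map $m\mapsto\Phi_m$ of $M$ onto $\operatorname{Hom}_{\mathcal U}(Q,M\otimes Q)$, such that $\Phi_{f(m)}=(f\otimes\mathrm{id})\Phi_m$ for all homomorphisms $f$. Then there is a left integral $\int$ on $\mathcal A$ with*
$$\textstyle(\mathrm{id}\otimes\int)\,\omega(m)=\operatorname{ptr}\Phi_m ,\tag{1}$$
*and $\int$ is non-zero on the space of matrix elements of $Q\otimes Q^*$.*

*Proof*: The operators $I_M(m)=\operatorname{ptr}\Phi_m$ commute with all homomorphisms. Since the comodule $\mathcal A$ is a union of objects of $\mathcal C$, they define an operator $I_{\mathcal A}$. Put $\int=\varepsilon I_{\mathcal A}$.

For $m^*\in M^*$, the map $f=(m^*\otimes\mathrm{id})\omega$ is a homomorphism $M\to\mathcal A$ with $\varepsilon f=m^*$. Hence $m^*I_M=\int f$, which is (1). In particular, $(\mathrm{id}\otimes\int)\Delta(a)$ is an invariant of $\mathcal A$, and so a multiple of $1_{\mathcal A}$. Applying $\varepsilon$ shows that $\int$ is a left integral.

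The pairing $\mathrm{ev}$ is non-degenerate, so there is a homomorphism $\mathrm{coev}':\mathbb C\to Q^*\otimes Q$ with $(\mathrm{id}\otimes\mathrm{ev})(\mathrm{coev}'\otimes\mathrm{id})=\mathrm{id}_{Q^*}$. For $M=Q\otimes Q^*$, the homomorphism $\mathrm{id}_Q\otimes\mathrm{coev}'$ has partial trace $\mathrm{coev}(1)\ne0$. It is of the form $\Phi_m$ by assumption, so $I_M\neq0$. ∎

## 3 The integral on a classical supergroup

Let $\mathfrak g$ be one of
$$\mathfrak{gl}(m|n),\quad\mathfrak{osp}(m|2n)\quad(m,n\ge1),\quad D(2,1;\alpha),\quad G(3),\quad F(4),$$
with its standard non-degenerate invariant form. The simple algebras of type $A$ are dealt with after Theorem 1. We set
$$\mathcal U=U(\mathfrak g),\qquad\mathcal U_e=U(\mathfrak g_{\bar0}),\qquad J=\mathcal U\mathfrak g_{\bar0},\qquad W=\mathcal U/J.$$
Let $W^e$ be the space of $\mathfrak g_{\bar0}$-invariants in $W$, and $\mathcal Z$ the center of $\mathcal U$.

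We take $\mathcal A$ to be spanned by the matrix elements of the finite-dimensional modules that are semisimple over $\mathfrak g_{\bar0}$. Let $\mathcal P$ be restriction to $\mathcal U_e$, and $\int_0$ the normalized Haar functional on $\mathcal P(\mathcal A)$. By [1, Theorem 2], if $z+J$ is a non-zero invariant of $W$, then $\nu(z)\cdot\int_0\mathcal P$ is a non-zero left integral.

Fix a Cartan subalgebra $\mathfrak h$, with even and odd roots $R_0,R_1$ and Weyl group $\mathcal W$. Given a positive system, put $N=|R_1^+|$ and $\rho=\rho_0-\rho_1$, where $\rho_i$ is half the sum of $R_i^+$. An element $y\in\mathcal Z$ acts on a module of highest weight $\mu-\rho$ by a scalar $\hat y(\mu)$. The polynomial $\hat y$ is $\mathcal W$-invariant, and it is constant on $\mu+\mathbb C\beta$ whenever $\beta$ is an isotropic root orthogonal to $\mu$ (see [17]). We have $\hat y(\rho)=\varepsilon(y)$ and $\hat C(\mu)=(\mu,\mu)-(\rho,\rho)$.

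For $i=0,1$ define
$$\pi_i(\mu)=\prod_{\alpha\in R_i^+}(\mu,\alpha),\qquad D_i=\prod_{\alpha\in R_i^+}(e^{\alpha/2}-e^{-\alpha/2}),\qquad D_1^+=\prod_{\beta\in R_1^+}(e^{\beta/2}+e^{-\beta/2}),$$
and expand
$$D_0D_1=\sum_{\mu\in X}a_\mu e^\mu,\qquad a_\mu\ne0 .$$
Let $k(\mu)$ be the number of positive odd roots orthogonal to $\mu$. The finite set $X$ and the functions $k$ and $\hat C$ are $\mathcal W$-invariant and independent of the positive system.

The parity of roots extends additively to the root lattice, so the coefficients of $D_0D_1^+$ are $\pm a_\mu$. As $D_0D_1^+$ is skew under $\mathcal W$, every $\mu\in X$ is *regular*, that is, $\pi_0(\mu)\neq0$.

Next we recall the description of the invariant given in Refs. [2, 3]. By the Poincaré, Birkhoff, Witt theorem, $\mathcal U=\operatorname{sym}(\bigwedge\mathfrak g_{\bar1})\,\mathcal U_e$, where $\operatorname{sym}$ is supersymmetrization. Since $\mathfrak g_{\bar0}$ acts trivially on $\bigwedge^{2N}\mathfrak g_{\bar1}$, the coefficient of top Grassmann degree is an even $\mathcal U_e$-bimodule map $\iota:\mathcal U\to\mathcal U_e$. Put $\tau=\varepsilon\iota$.

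The pairing $\tau(uu')$ of $\mathcal U/\mathfrak g_{\bar0}\mathcal U$ with $W$ is non-degenerate, as one sees by multiplying a leading monomial by the complementary one. Hence there is a unique $\theta\in\operatorname{sym}(\bigwedge\mathfrak g_{\bar1})$ with
$$\tau(u\theta)=\varepsilon(u),\qquad\forall\,u\in\mathcal U,\tag{2}$$
and $\theta+J$ spans the invariants of $W$. The element $\theta$ is even, so $S(\theta)=\theta$. Moreover, $\iota(\theta)=1$.

On any module let $\sigma$ be the parity operator, and put $\Theta=\operatorname{ad}(\theta)\sigma$. This is a module endomorphism, because $\sigma$ commutes with $\mathfrak g_{\bar0}$. In fact $\Theta=T\sigma$, where $T$ is Gorelik's ghost element, obtained by applying $\theta$ to $1$ in the twisted adjoint action. Her formula for the Harish-Chandra projection of $T$ [3, Section 4] (see also [18]) says the following. There is a constant $c_0\ne0$ such that
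$$\Theta=(-1)^{[v]}c_0\,\pi_1(\mu)\tag{3}$$
on every module generated by a highest weight vector $v$ of weight $\mu-\rho$.

**Lemma 1.** *Let $V$ be a purely even finite-dimensional $\mathfrak g_{\bar0}$-module, and suppose that $\Theta$ is invertible on $P=\mathcal U\otimes_{\mathcal U_e}V$. Then $\operatorname{tr}_V\iota(y)=\operatorname{tr}_P(y\Theta^{-1})$ for all $y\in\mathcal Z$.*

*Proof*: Define a $\mathfrak g_{\bar0}$-endomorphism of $P$ by $\eta(u\otimes v)=1\otimes\iota(u)v$. Then $\operatorname{ad}(\theta)\eta$ is a $\mathfrak g$-endomorphism. It sends $1\otimes v$ to $\sum\theta_{(1)}\eta(S(\theta_{(2)})\otimes v)$. Only the term $1\otimes\theta$ of $\Delta(\theta)$ has top degree in the second factor, so this sum equals $1\otimes v$. Thus $\operatorname{ad}(\theta)\eta=\mathrm{id}_P$.

For $\psi=\sigma y\Theta^{-1}$ we have $\operatorname{ad}(\theta)\psi=y$. Invariance of the supertrace and $S(\theta)=\theta$ now give
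$$\operatorname{tr}_V\iota(y)=\operatorname{str}(y\eta)=\operatorname{str}\big(\psi\operatorname{ad}(\theta)\eta\big)=\operatorname{str}\psi=\operatorname{tr}_P(y\Theta^{-1}).\qquad∎$$

**Proposition 2.** *There is a constant $c_1\neq0$ such that, for all $y\in\mathcal Z$ and all $\xi\in\mathfrak h^*$ with $\pi_1(\xi)\ne0$,*
$$\tau(y)=c_1\lim_{s\to0}\sum_{\mu\in X}a_\mu\,\frac{\pi_0\,\hat y}{\pi_1}(\mu+s\xi).\tag{4}$$
*Furthermore,*
$$\operatorname{tr}_{W^e}(y)=\frac1{|\mathcal W|}\sum_{\mu\in X}a_\mu^2\,\hat y(\mu).\tag{5}$$

*Proof*: Let $H$ run over the subsets of $R_1$ that contain exactly one root of each pair $\pm\beta$. Write $\rho_H=\frac12\sum_{\beta\in H}\beta$ and $\pi_H=\prod_{\beta\in H}(\,\cdot\,,\beta)$. Then $\pi_H=\operatorname{sgn}(H)\pi_1$, with signs such that $D_1=\sum_H\operatorname{sgn}(H)e^{\rho_H}$.

Let $V$ be irreducible of highest weight $\kappa-\rho_0$. Inducing its Bernstein, Gelfand, Gelfand resolution gives a resolution of $P$. The summand belonging to $w\in\mathcal W$ is filtered by Verma modules of highest weights $w\kappa+\rho_H-\rho$, whose generators have parity $|H\cap R_1^+|$. By (3), $\Theta$ acts on these by $c_0'\pi_H(w\kappa+\rho_H)$, where $c_0'=(-1)^Nc_0$. Replacing $H$ by $wH$, we obtain
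$$\sum_\lambda\operatorname{tr}_{P_\lambda}(y\Theta^{j})\,e^\lambda=\frac{D_1^+}{D_0}\sum_H\big(\hat y\,(c_0'\pi_H)^{j}\big)(\kappa+\rho_H)\sum_{w}\det(w)\,e^{w(\kappa+\rho_H)}.\tag{6}$$
This holds for $j=0$. It also holds for $j=-1$ if no $\pi_H(\kappa+\rho_H)$ vanishes, in which case $\Theta$ is invertible on $P$.

Take $j=0$ and $\kappa=\rho_0$, so that $P=W$. Let a bar denote the substitution $e^\mu\mapsto e^{-\mu}$. The trace on $W^e$ is the constant term of (6) multiplied by $D_0\bar D_0/|\mathcal W|$. This gives (5).

Now take $j=-1$. The central element $\iota(y)$ of $\mathcal U_e$ acts on $V$ by $\phi(\kappa)$, where $\phi$ is a $\mathcal W$-invariant polynomial with $\phi(\rho_0)=\tau(y)$. Evaluate (6) at the origin of $\mathfrak h$, as in the proof of Weyl's dimension formula. Lemma 1 yields
$$\pi_0(\kappa)\phi(\kappa)=\frac{2^N}{c_0'}\sum_H\operatorname{sgn}(H)\,\frac{\pi_0\,\hat y}{\pi_1}(\kappa+\rho_H).$$
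The permitted $\kappa$ are Zariski dense, so this is an identity of rational functions. Put $\kappa=w\rho_0+s\xi$, multiply by $\det(w)$, and sum over $w$. The left side tends to $|\mathcal W|\pi_0(\rho_0)\tau(y)$ as $s\to0$, and (4) follows. ∎

To exploit (4) we must locate its poles of highest order. Call a set of linearly independent, mutually orthogonal isotropic roots an *isotropic set*. The defect $d$ is the largest size of such a set. It equals $\min(m,n)$ for $\mathfrak{gl}(m|n)$, $\min(\lfloor m/2\rfloor,n)$ for $\mathfrak{osp}(m|2n)$, and $1$ for the exceptional algebras.

Fix an isotropic set $B$ of size $d$, and let $R_B$ consist of the roots orthogonal to $B$ and not in $\pm B$. We use three standard facts (compare [11, 12]).

**(R1)** The positive odd roots orthogonal to a regular weight form an isotropic set. Up to signs, all isotropic sets of size $d$ are $\mathcal W$-conjugate.

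**(R2)** In the order of our list, $R_B$ is the root system of $\mathfrak{gl}(|m-n|)$, $\mathfrak{osp}(m-2d|2n-2d)$, $0$, $\mathfrak{sl}(2)$, $\mathfrak{sl}(3)$. Each is a reductive Lie algebra or some $\mathfrak{osp}(1|2l)$. For $D(2,1;\alpha)$ the space $B^\perp/\mathbb CB$ is a non-degenerate line. In the other cases the form, scaled to be real on the roots, is definite on the real part of this space.

**(R3)** A class modulo $\mathbb CB$ that is not orthogonal to $B$ contains as many even as odd roots.

The first two are read off from the root systems. For the third, choose $\beta\in B$ not orthogonal to the class, and root vectors $x_{\pm\beta}$. The odd operator $\operatorname{ad}(x_\beta+x_{-\beta})$ preserves the sum of the root spaces in the class, and its square is a non-zero scalar there.

We now adapt the positive system to $B$. Take a real linear form on the real span of the roots which vanishes on $\pm B$ and on no other root, and perturb it slightly so that $B$ becomes positive. Let $\rho_B$ and $\mathcal W_B$ be the Weyl vector and Weyl group of $R_B$. By (R3),
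$$L:=\rho+\mathbb CB=\rho_B+\mathbb CB\subset B^\perp .$$
Consequently $\hat y=\varepsilon(y)$ on $L$, for all $y\in\mathcal Z$. For regular $\mu\in L$, (R3) also gives
$$\frac{\pi_0(\mu)}{\prod_{\beta\in R_1^+\setminus B}(\mu,\beta)}=\frac{\prod_{\alpha\in R_0^+\cap R_B}(\rho_B,\alpha)}{\prod_{\beta\in R_1^+\cap R_B}(\rho_B,\beta)}=:r\neq0.\tag{7}$$

**Lemma 2.** *The set $X_0=\{\mu\in X\mid\hat C(\mu)=0,\ k(\mu)=d\}$ is the disjoint union of the sets $X\cap L'$, where $L'$ runs over the distinct $\mathcal W$-conjugates of $L$.*

*Proof*: If $\mu\in X\cap wL$, then $\hat C(\mu)=0$, and by (R1) the odd roots orthogonal to $\mu$ are exactly $\pm wB$. Thus $\mu\in X_0$, and $\mu$ determines $wL$.

Conversely, let $\mu\in X_0$. By (R1) we may assume that $\mu\in B^\perp$. Using $\mathcal W_B$, we may also assume that $\mu$ is strictly dominant for $R_0^+\cap R_B$. The weight $\gamma=\mu-\rho$ lies in the root lattice and in $B^\perp$.

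For a simple root $\alpha$ of $R_0^+\cap R_B$, the number $\langle\rho_B,\alpha^\vee\rangle$ is $1$ or $\frac12$. Hence the integer $\langle\gamma,\alpha^\vee\rangle$ is non-negative. Since $\rho_B$ is a non-negative combination of these roots, the two terms in
$$0=\hat C(\mu)=2(\rho_B,\gamma)+(\gamma,\gamma)$$
cannot have opposite signs. (For $D(2,1;\alpha)$ the first term is zero.) Therefore $(\gamma,\gamma)=0$, and (R2) gives $\gamma\in\mathbb CB$. ∎

Let $D_1'$ be the product $D_1$ with the factors belonging to $B$ omitted. The following lemma rules out cancellation among the leading poles.

**Lemma 3.** *Let $r'$ be the sum of the coefficients in $D_0D_1'$ of all $e^\mu$ with $\mu\in L$. Then $r'\ne0$.*

*Proof*: We compute in the group ring of $\mathfrak h^*/\mathbb CB$, where $r'$ is the coefficient of $e^{\rho_B}$ in $D_0D_1'$. By (R3) and the denominator formula for the algebras in (R2),
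$$D_0=D_BD_1',\qquad D_B=\sum_{w\in\mathcal W_B}\operatorname{sg}(w)\,e^{w\rho_B},$$
where $\operatorname{sg}$ is a character of $\mathcal W_B$ with values $\pm1$. As $(D_1')^2$ is $\mathcal W_B$-invariant, $D_0D_1'=D_B(D_1')^2$ transforms by $\operatorname{sg}$. Hence the constant term of $\bar D_BD_0D_1'$ is $|\mathcal W_B|\,r'$.

On the other hand, $\bar D_BD_0D_1'=\pm D_0\bar D_0$. The constant term of $D_0\bar D_0$ is the sum of the squares of the integer coefficients of $D_0$. Our group ring is a domain and no even root lies in $\mathbb CB$, so $D_0\ne0$ in it. This proves the lemma. ∎

Let $\Sigma$ be the set of non-zero values of $\hat C$ on $X$. For $c\in\Sigma$, let $k_c$ be the maximum of $k(\mu)$ over the $\mu\in X$ with $\hat C(\mu)=c$. Define
$$z=C^d\,g(C),\qquad g(x)=\prod_{c\in\Sigma}(x-c)^{k_c+1}.\tag{8}$$

**Theorem 1.** *The element $z+J$ is a non-zero invariant of $W$. Consequently, $\int=\nu(z)\cdot\int_0\mathcal P$ is a non-zero left integral on $\mathcal A$. Any polynomial $f$ for which $f(C)+J$ is a non-zero invariant vanishes at the origin to order exactly $d$.*

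*Proof*: We first show that there is a constant $b\neq0$ with
$$\tau(yz)=b\,\varepsilon(y),\qquad\forall\,y\in\mathcal Z.\tag{9}$$
Apply (4) to $yz$. The denominator of the term belonging to $\mu$ vanishes at $s=0$ to order $k(\mu)\le d$. If $\mu\notin X_0$, then $\hat z(\mu+s\xi)$ vanishes to higher order, and the term tends to zero. By (7), the terms with $\mu\in L$ contribute
$$\frac{2^d\,r\,g(0)\,\varepsilon(y)}{\prod_{\beta\in B}(\xi,\beta)}\sum_{\mu\in X\cap L}a_\mu\,(\mu,\xi)^d .$$

Now $D_0D_1=D_0D_1'\prod_{\beta\in B}(e^{\beta/2}-e^{-\beta/2})$. Each of the last $d$ factors acts on the polynomial $(\,\cdot\,,\xi)^d$ as a difference operator. The sum therefore equals $d!\,r'\prod_{\beta\in B}(\xi,\beta)$, and $L$ contributes $2^dd!\,rr'g(0)\varepsilon(y)$, independently of $\xi$.

An element of $\mathcal W$ multiplies $D_0D_1$ and $\pi_0/\pi_1$ by the same sign. Hence every conjugate of $L$ makes the same contribution, and (9) follows from Lemmas 2 and 3.

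Suppose that $\mathfrak g\neq G(3),F(4)$. The form $u\mapsto\tau(uz)-b\,\varepsilon(u)$ vanishes on $J+\mathfrak g_{\bar0}\mathcal U$, so it is a form on $W=W^e\oplus\mathfrak g_{\bar0}W$ vanishing on the second summand. By Lemma 6(a) of the Appendix, $W^e$ is the image of $\mathcal Z$, so by (9) the form is zero. Comparison with (2) gives $z+J=b\theta+J$.

For $G(3)$ and $F(4)$ we have $d=1$. By Lemma 6(b), $g(C)+J$ lies in the generalized kernel of $C$ in $W^e$, which is two-dimensional and contains $\theta+J$. By (9), $C$ is non-zero on this space. Its image there thus equals its kernel $\mathbb C(\theta+J)$, and again $z+J$ is a non-zero invariant.

Finally, if $f(C)+J$ is a non-zero invariant, the minimal polynomial of $C$ on $W$ divides $xf(x)$ but not $f(x)$. This determines the order of $f$ at the origin, and (8) shows that it is $d$. ∎

*Remark.* The module $W$ is the same for $\mathfrak{gl}(m|n)$ and for its simple subquotient $\mathfrak{sl}(m|n)$ or $\mathfrak{psl}(n|n)$. The two quadratic Casimir operators agree on the generator $1+J$, and hence on $W$. The conjecture of Ref. [1] is therefore true for all basic classical Lie superalgebras.

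**Example 1.** *The supergroup $\mathrm{OSP}(3|2)$ and the exceptional supergroups*

The required data follow from formula (14) of the Appendix, whose normalizations we use. For $\mathfrak{osp}(3|2)$, formula (8) gives the element $C(C-2)(C+6)$ of Ref. [1]. For $D(2,1;\alpha)$, write the even roots as $\pm2\epsilon_i$ and put $s_i=(\epsilon_i,\epsilon_i)$. The invariants of the exceptional algebras are then
$$\begin{aligned}
D(2,1;\alpha):&\quad C(C-8s_1)(C-8s_2)(C-8s_3),\\
G(3):&\quad C(C+14)(C-4)(C-12)(C-20)(C-6)^2(C-18)^2,\\
F(4):&\quad C(C+12)(C-10)(C-18)(C-20)(C-6)^2(C-16)^2.
\end{aligned}$$

## 4 The integral on a quantum supergroup

Now let $\mathfrak g$ be of type II, that is, $\mathfrak{osp}(m|2n)$ with $m\neq2$, or exceptional. Then $\mathfrak g_{\bar0}$ is semisimple. Let $\Lambda$ be its weight lattice; *dominant* will always refer to $\mathfrak g_{\bar0}$. We use the distinguished simple roots $\alpha_i$, exactly one of which is odd.

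Fix $\hbar\in\mathbb C$ and write $q^x=e^{\hbar x}$. We assume that $q^2\neq1$ and that $q^{(\alpha,\alpha)}$ is not a root of unity for any even root $\alpha$. When the form is rational on the roots, this just says that $q$ is not a root of unity. For $\mu\in\mathbb Q\Lambda$,
$$q^{2(\mu,\alpha_i)}=1\ \text{ for all }i\quad\Longrightarrow\quad\mu=0.\tag{10}$$
Indeed, for each even root $\alpha$ we get $q^{2(\mu,\alpha)}=1$, and $2(\mu,\alpha)$ is a rational multiple of $(\alpha,\alpha)$.

The superalgebra $\mathcal U=U_q(\mathfrak g)$ has generators $E_i,F_i$ and commuting even generators $K_i^{\pm1}$, with
$$K_iE_jK_i^{-1}=q^{(\alpha_i,\alpha_j)}E_j,\quad K_iF_jK_i^{-1}=q^{-(\alpha_i,\alpha_j)}F_j,\quad[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}}.\tag{11}$$
The Serre type relations are imposed by factoring out the radical of the Drinfeld pairing [19]. The $K_i$ are group-like, and
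$$\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.$$
Then $S^2$ is conjugation by $K=K_{2\rho}$.

Let $\mathcal C$ be the category of finite-dimensional weight modules with weights in $\Lambda$, where $K_i$ acts in weight $\mu$ by $q^{(\mu,\alpha_i)}$. Let $\mathcal A$ be the Hopf superalgebra of their matrix elements. Its finite-dimensional comodules are the objects of $\mathcal C$. We write $L(\lambda)$ and $L_q(\lambda)$ for the irreducible highest weight modules of $\mathfrak g$ and $\mathcal U$. Three known results will be used.

**(Q1)** The category $\mathcal C$ is braided by an $R$-matrix $\mathcal R=\mathcal R_0(1+\mathcal R')$. Here $\mathcal R_0$ acts on a pair of weights $\mu,\gamma$ by $q^{(\mu,\gamma)}$, and each term of $\mathcal R'$ raises the first weight and lowers the second [19, 20].

**(Q2)** If $L_q(\lambda)\in\mathcal C$, then $\lambda$ is dominant ([21]; see also the introduction of [22]).

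**(Q3)** For $q=e^h$, with $h$ a formal variable, $L(\lambda)$ deforms to a highest weight module over $\mathbb C[[h]]$ with the same character [23, Theorem 1.2].

**Lemma 4.** *If $L(\lambda)$ is finite-dimensional, then so is $L_q(\lambda)$, and the supercharacter of $L(\lambda)$ is the supercharacter of an object of $\mathcal C$.*

*Proof*: Consider the relations (11) with $q=e^h$, over the field of meromorphic functions of $h\in\mathbb C$. Let $L_h$ be the irreducible module of highest weight $\lambda$. Its weight multiplicities are the ranks of the matrices that pair words in the $E_i$ with words in the $F_i$ on the highest weight vector.

These matrices take their classical values at $h=0$, so their ranks are at least the classical multiplicities. Computing the ranks over $\mathbb C((h))$ and using (Q3) gives the opposite inequality. Since parity is determined by weight, $L_h$ and $L(\lambda)$ have the same supercharacter.

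Apply all words in the $F_i$ to the highest weight vector, and take the span over the discrete valuation ring of functions regular at $\hbar$. This is a lattice in $L_h$, stable under all generators. Its reduction at $h=\hbar$ satisfies (11) and has the same supercharacter. The composition factors of the reduction are irreducible highest weight modules, hence of the form $L_q(\mu)$, and $L_q(\lambda)$ is among them. Their direct sum is the required object. ∎

Call $\lambda\in\Lambda$ *admissible* if

1. $L_q(\lambda)$ is finite-dimensional;
2. $q^{2(\lambda+\rho,\beta)}\neq1$ for every odd root $\beta$;
3. $w(\lambda+\rho)-\rho$ is not dominant for any $w\ne1$ in $\mathcal W$.

Such weights exist arbitrarily far inside the dominant chamber. Indeed, for dominant $\kappa\in\Lambda$, the module induced from the irreducible $\mathfrak g_{\bar0}$-module of highest weight $\kappa$ has the maximal weight $\lambda=\kappa+2\rho_1$. By Lemma 4, this $\lambda$ satisfies the first condition. The third holds if $\kappa$ is far from the walls. By (10), the kernel of $\lambda\mapsto q^{2(\lambda,\beta)}$ has infinite index in $\Lambda$, so the second condition fails only on finitely many affine hyperplanes.

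Fix an admissible $\lambda$, and let $Q=L_q(\lambda)$, with even highest weight vector $v$.

**Lemma 5.** *Every $M\in\mathcal C$ is the direct sum of copies of $Q$ and of a submodule having no composition factor $Q$. The projection $p$ onto the first summand commutes with all homomorphisms.*

*Proof*: For $V\in\mathcal C$ consider the usual quantum Casimir operator (see [24])
$$Z_V=(\mathrm{id}_M\otimes\mathrm{ev})(\mathcal R_{21}\mathcal R\otimes\mathrm{id}_{V^*})(\mathrm{id}_M\otimes\mathrm{coev}).$$
These are module endomorphisms commuting with all homomorphisms, and hence with one another. Define $t_\mu\in\operatorname{Hom}(\Lambda,\mathbb C^\times)$ by $t_\mu(\gamma)=q^{2(\mu+\rho,\gamma)}$. On a highest weight vector only $\mathcal R_0$ contributes to $Z_V$. Thus $Z_V$ acts on $L_q(\mu)$ by the value of the supercharacter of $V$ at $t_\mu$.

Suppose that all $Z_V$ have the same eigenvalues on $L_q(\mu)\in\mathcal C$ as on $Q$. By Lemma 4, all supercharacters of finite-dimensional $\mathfrak g$-modules then agree at $t_\mu$ and $t_\lambda$. The module induced from a $\mathfrak g_{\bar0}$-module $V_0$ has supercharacter
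$$\operatorname{ch}V_0\cdot\prod_{\beta\in R_1}(1-e^\beta).$$
Taking $V_0$ trivial shows that the product has the same value at both points, and this value is non-zero by condition 2. Hence all characters of $\mathfrak g_{\bar0}$ agree at $t_\mu$ and $t_\lambda$, so these points are $\mathcal W$-conjugate. By (10), $\mu=w(\lambda+\rho)-\rho$ for some $w$. Now (Q2) and condition 3 force $\mu=\lambda$.

Let $p$ be the projection onto the joint generalized eigenspace of the $Z_V$ belonging to $Q$. All composition factors of $pM$ are isomorphic to $Q$, and none of $(1-p)M$ is. Every non-zero homogeneous vector of weight $\lambda$ in $pM$ is a highest weight vector. The submodule it generates contains the weight $\lambda$ only once, so it is a copy of $Q$. The quotient of $pM$ by the sum of these copies has no weight $\lambda$, and so is zero. ∎

For $m\in M$ of weight zero, Lemma 5 gives a unique homomorphism $\Phi_m:Q\to M\otimes Q$ with
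$$\Phi_m(v)=p(m\otimes v).\tag{12}$$
On the other weight spaces of $M$ we put $\Phi_m=0$. Choose a basis of $Q$ consisting of vectors $u_j$ of weights $\mu_j$, and write $\Phi_m(u_j)=\sum_im_{ij}\otimes u_i$.

**Theorem 2.** *Let $\mathfrak g$ be of type II, and let $q$ be as above. Then $\mathcal A$ has a non-zero left and right integral, unique up to a scalar. For any admissible $\lambda$, it is given on the matrix elements of each $M\in\mathcal C$ by*
$$\Big(\mathrm{id}\otimes\int\Big)\omega(m)=\sum_j(-1)^{[u_j]}\,q^{2(\rho,\mu_j)}\,m_{jj}.\tag{13}$$

*Proof*: The right side is $\operatorname{ptr}\Phi_m$, and $m\mapsto\Phi_m$ is compatible with homomorphisms because $p$ is. To apply Proposition 1 we must check surjectivity. The formula for $\Delta(F_i)$ and induction on the weights of $Q$ give
$$M\otimes Q=M\otimes v+\sum_iF_i(M\otimes Q).$$
For any homomorphism $\Phi:Q\to M\otimes Q$ we may therefore write $\Phi(v)=m\otimes v+\sum_iF_ix_i$, with $m$ of weight zero and $x_i$ of weight $\lambda+\alpha_i$. Since $px_i=0$, we get $\Phi(v)=p\Phi(v)=p(m\otimes v)$. Thus $\Phi=\Phi_m$, and (13) defines a non-zero left integral.

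On a one-dimensional object of $\mathcal C$ the $E_i$ and $F_i$ vanish, so $K_i^2=1$, and the weight is zero by (10). Hence $\mathcal A$ contains no non-trivial character. The remaining claims follow from the results of Ref. [1] recalled in Section 2. ∎

*Remark.* Every sub-Hopf-superalgebra of $\mathcal A$ also has a non-zero integral, in particular the one generated by the vector representation of $U_q(\mathfrak{osp}(m|2n))$. For Hopf algebras this heredity is a theorem of Sullivan [25]. It carries over because $\mathcal A$ has a non-zero integral exactly when its bosonization $\mathcal A\otimes\mathbb C\mathbb Z_2$ does. One direction is in [1, Section 2]. For the other, restrict the integral to the two copies of $\mathcal A$.

Let $U_q(\mathfrak l)$ be the subalgebra obtained by omitting the two odd generators. Let $\mathcal P$ be restriction to it, and $\int_0$ the Haar functional on $\mathcal P(\mathcal A)$. The quantum integrals of Ref. [1] have the form $\nu(z)\cdot\int_0\mathcal P$. For type II this is impossible.

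**Proposition 3.** *There is no $z\in U_q(\mathfrak g)$ for which $\nu(z)\cdot\int_0\mathcal P$ is a non-zero left integral on $\mathcal A$.*

*Proof*: Suppose there is one, and write it as a sum of words containing at most $l$ odd generators. For admissible $\lambda$, grade $Q=Q^0\oplus\dots\oplus Q^t$ by the number of times the odd simple root is subtracted from $\lambda$, with $Q^t\neq0$.

The spaces $Q^i\otimes(Q^j)^*$ are $U_q(\mathfrak l)$-submodules of $Q\otimes Q^*$, so the action of $\int_0\mathcal P$ preserves them. By Proposition 1 and uniqueness, the integral maps some vector of one of them to the invariant $\mathrm{coev}(1)$. This invariant has non-zero components with $i=0$ and with $i=t$, while $z$ changes $i$ by at most $l$. Hence $t\le2l$.

The grading is defined by an element $h_0\in\mathfrak h$ which is a sum of positive even coroots, namely those of the long roots of a symplectic summand of $\mathfrak g_{\bar0}$. By (Q2) applied to $Q^*$, the negative of the lowest weight of $Q$ is dominant. Therefore $t\ge\lambda(h_0)$. This is unbounded as $\lambda$ runs over the admissible weights, a contradiction. ∎

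## 5 Discussion

In the undeformed case, the integration over the odd directions of a basic classical supergroup is carried out by the polynomial (8). The proof also shows that the largest Jordan block of $C$ on $W$ for the eigenvalue zero has size exactly $d+1$.

In the quantum case, Theorem 2 together with the type I results of Ref. [1] provides integrals for all the special linear, orthosymplectic and exceptional families. Formula (13) is finite on each module, since there $p$ is a polynomial in the operators $Z_V$. We do not know whether a single quadratic quantum Casimir operator would suffice. Roots of unity and the strange series have not been considered.

## Appendix

### A Description of $W^e$

We return to the notation of Section 3.

**Lemma 6.** *(a) If $\mathfrak g\ne G(3),F(4)$, then $W^e$ is the image of $\mathcal Z$ in $W$.*

*(b) For $G(3)$ and $F(4)$, the generalized kernel of $C$ in $W^e$ is two-dimensional, and $g(C)$ annihilates the other generalized eigenspaces of $C$ in $W^e$.*

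*Proof*: Consider first $\mathfrak{gl}(m|n)$ and $\mathfrak{osp}(m|2n)$. By symmetrization and induction on the degree, it suffices to show that every $\mathfrak g_{\bar0}$-invariant polynomial on $\mathfrak g_{\bar1}$ extends to an invariant polynomial on $\mathfrak g$. Write the generic odd element as
$$x=\begin{pmatrix}0&A\\A'&0\end{pmatrix},$$
with anticommuting entries. In the orthosymplectic case $A'$ is the adjoint of $A$.

The first fundamental theorem of invariant theory, being a multilinear statement, applies to anticommuting variables. It shows that the invariants of $\mathrm{GL}(n)$, respectively $\mathrm{Sp}(2n)$, are generated by the entries of the $m\times m$ matrix $AA'$. These entries commute, and in the second case the matrix is symmetric.

By complete reducibility, the $\mathfrak g_{\bar0}$-invariants therefore come from $\mathrm{GL}(m)$-invariants of a matrix, respectively $\mathrm{SO}(m)$-invariants of a symmetric matrix. They are thus generated by the traces $\operatorname{tr}(AA')^j=\frac12\operatorname{str}x^{2j}$, which do extend.

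For the exceptional algebras, and for $\mathfrak{osp}(3|2)$, we have $\mathfrak g_{\bar0}=\mathfrak{sl}(2)\oplus\mathfrak k$ and $\mathfrak g_{\bar1}=\mathbb C^2\otimes Y$, with $\dim Y=N$. Let $\varpi$ be the fundamental weight of $\mathfrak{sl}(2)$, and let $\rho_{\mathfrak k}$ and $D_{\mathfrak k}$ be the Weyl vector and Weyl denominator of $\mathfrak k$. In the distinguished positive system, $\rho=(1-N/2)\varpi+\rho_{\mathfrak k}$ and
$$D_0D_1^+=\sum_je^{(N/2+1-j)\varpi}\,D_{\mathfrak k}\,\big(\operatorname{ch}{\textstyle\bigwedge^j}Y-\operatorname{ch}{\textstyle\bigwedge^{j-2}}Y\big).$$

The dominant points of $X$ are therefore $\mu=(N/2+1-j)\varpi+\lambda+\rho_{\mathfrak k}$, where $0\le j<N/2+1$ and $\lambda$ is the highest weight of a constituent of the virtual module $\bigwedge^jY-\bigwedge^{j-2}Y$. At such a point
$$\hat C(\mu)=(\lambda,\lambda+2\rho_{\mathfrak k})-(\varpi,\varpi)(j-2)(N-j).\tag{14}$$
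By (5), these values are the eigenvalues of $C$ on $W^e$, each point counting $a_\mu^2$ times.

For $D(2,1;\alpha)$ the virtual modules, labelled by dimensions, are $\mathbf1$, $\mathbf4$ and $\mathbf3+\mathbf3'-\mathbf1$. Hence $\dim W^e=5$. The leading term of $C^j+J$ is the $j$-th power of a non-degenerate element of $\bigwedge^2\mathfrak g_{\bar1}$, which is non-zero for $0\le j\le4$. These five elements thus span $W^e$, and (a) is proved.

We normalize $(\varpi,\varpi)=-1$ for $\mathfrak{osp}(3|2)$ and $G(3)$, and $(\varpi,\varpi)=-\frac34$ for $F(4)$. For $G(3)$ and $F(4)$, $Y$ is the seven-dimensional module of $G_2$ and the spin module of $\mathfrak{so}(7)$, respectively. We find:

| $j$ | $G(3)$: virtual module | values of $\hat C$ | $F(4)$: virtual module | values of $\hat C$ |
|---|---|---|---|---|
| 0 | $\mathbf1$ | $-14$ | $\mathbf1$ | $-12$ |
| 1 | $\mathbf7$ | $0$ | $\mathbf8$ | $0$ |
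| 2 | $\mathbf7+\mathbf{14}-\mathbf1$ | $6,\ 12,\ 0$ | $\mathbf7+\mathbf{21}-\mathbf1$ | $6,\ 10,\ 0$ |
| 3 | $\mathbf1+\mathbf{27}$ | $4,\ 18$ | $\mathbf{48}$ | $16$ |
| 4 | $\mathbf1+\mathbf{27}-\mathbf{14}$ | $6,\ 20,\ 18$ | $\mathbf1+\mathbf{27}+\mathbf{35}-\mathbf{21}$ | $6,\ 20,\ 18,\ 16$ |

In both cases zero occurs exactly twice. The other repeated values also occur twice, and they are attained for $j=4$ at the trivial and adjoint modules of $\mathfrak k$.

These two points are orthogonal to an odd root. For $G(3)$ it is $\varpi$ plus the short simple root of $G_2$, and for $F(4)$ it is $\varpi+\frac12(\epsilon_1-\epsilon_2+\epsilon_3)$. Thus $k_c=1$ for the repeated values, and every non-zero eigenvalue $c$ has multiplicity at most $k_c+1$. This proves (b). ∎
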